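\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\dom}{\mathop{\boldsymbol d}\nolimits}
\newcommand{\ran}{\mathop{\boldsymbol r}\nolimits}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}
\newcommand{\Ext}{\mathop{\mathrm{Ext}}\nolimits}
\newcommand{\grp}{\mathscr G}
\newcommand{\OO}{\mathcal O}
\newcommand{\inv}{^{-1}}
\newcommand{\secring}{\Gamma_c(\mathscr G,\mathcal O)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}}

\numberwithin{equation}{section}

\title[Self-injective and cotorsion crossed products]{Self-injective and cotorsion crossed products with applications to groupoid algebras and partial actions}
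\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a ring strongly graded by an infinite group is left self-injective only if it is quasi-Frobenius, and left cotorsion only if it is left perfect. It follows that Renault's finiteness theorem for self-injective group rings holds for all skew group rings, and that it remains true for cotorsion rings. We apply this to isotropy groups in order to determine which algebras of Hausdorff ample groupoids, with coefficients in an arbitrary sheaf of rings, are self-injective. As consequences, we characterize the self-injective, algebraically compact and cotorsion skew group rings of unital partial actions, and we obtain a finiteness theorem for skew inverse semigroup rings.
\end{abstract}

\maketitle

\section{Introduction}

Self-injectivity is a completeness property: it says that every consistent system of linear equations has a solution. The elements of a group ring, on the other hand, are finite sums, and the two requirements are hard to reconcile. Connell~\cite{Connell} proved that the group ring of a finite group is self-injective exactly when its coefficient ring is, and Renault~\cite{Renault} proved that a non-zero group ring of an infinite group is never self-injective; see also~\cite{Farkas}. Zimmermann~\cite{Zimmermann} obtained the same conclusion for algebraically compact group rings. The problem treated in this paper is what becomes of Renault's theorem when the group acts on the coefficients, when the multiplication is twisted, or when the group is replaced by a groupoid.

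For chain conditions, the corresponding problem has a long history. Park~\cite{Park} showed that Artinian and perfect skew group rings have finite groups, and Nystedt, \"Oinert and Pinedo~\cite{NOP} characterized the Artinian partial skew groupoid rings. Less is known about self-injectivity. Reid~\cite{Reid} studied self-injective twisted group algebras over a field. Lawrence~\cite{Lawrence} proved that a self-injective algebra of countable dimension is Artinian, and applied this to twisted group algebras. For groupoids with constant coefficients there are the results of~\cite{ARS} on Leavitt path algebras and the recent preprint~\cite{SelfSteinberg} on Steinberg algebras. These settings leave out the actions on large self-injective rings, such as infinite products of fields or rings of measurable functions. To the best of our knowledge, it had not been decided whether a skew group ring of an infinite group can be self-injective.

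We show that it cannot. More generally, self-injectivity forces the Artinian condition on every ring that is strongly graded by an infinite group, with no hypothesis on the identity component. There is a parallel statement for the cotorsion rings of Guil Asensio and Herzog~\cite{GH}, a class that contains the self-injective, the algebraically compact and the perfect rings. Thus the theorems of Renault and Zimmermann, and the finiteness assertion of Park, are cases of a single result, whose proof goes through Park's theorem. The extra generality is useful even if one cares only about self-injectivity, since the property that we extract from cotorsion rings passes to homomorphic images. This is what allows us to reach the isotropy groups of a groupoid that is not Hausdorff.

The paper is organized as follows.

Section~\ref{s:background} collects the facts that we need on cotorsion rings, strongly graded rings and groupoid algebras with coefficients in a sheaf, together with a transfer lemma for Frobenius extensions.

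In Section~\ref{s:graded} we consider a ring strongly graded by an infinite group. We prove that it is left cotorsion if and only if it is left perfect, Theorem~\ref{t:perfect}, and left self-injective if and only if it is quasi-Frobenius, Theorem~\ref{t:qf}. Renault's theorem for skew group rings is Theorem~\ref{t:skew}. Example~\ref{ex:not.strong} shows that arbitrary gradings behave differently, even for the infinite cyclic group.

Section~\ref{s:groupoids} deals with the algebra $\secring$ of an ample groupoid with coefficients in a sheaf of rings. If this algebra is left cotorsion, then all isotropy groups are finite, Theorem~\ref{t:isotropy}. For Hausdorff groupoids, we give necessary and sufficient conditions for self-injectivity in Theorem~\ref{t:classification}, and we treat algebraic compactness and the cotorsion property, in the unital case, in Theorem~\ref{t:unital}.

Finally, in Section~\ref{s:applications} we translate these results to partial group actions, Theorem~\ref{t:partial}, and to actions of inverse semigroups, Theorem~\ref{t:inverse}.

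Two things are not settled here. We do not decide which infinite groups strongly grade a non-zero quasi-Frobenius ring, and for non-Hausdorff groupoids we obtain only necessary conditions.

\section{Background}\label{s:background}

This section fixes terminology and states the results from the literature on which the proofs depend. Modules are unitary left modules unless we say otherwise, and $J(R)$ is the Jacobson radical of $R$.

\subsection{Self-injective, algebraically compact and cotorsion rings}

Let $R$ be a ring with local units. The modules $Re$, with $e$ idempotent, are projective generators of the category of unitary modules, and the flat modules are the direct limits of projective ones. We call $R$ \emph{left self-injective} if ${}_RR$ is injective in this category, and \emph{left cotorsion} if $\Ext^1_R(F,R)=0$ for every flat module $F$. Baer's criterion holds in the following form: a module $M$ is injective provided that, for each member $P$ of some family of generators, every homomorphism from a submodule of $P$ to $M$ extends to $P$.

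A unital ring $R$ is \emph{left algebraically compact} if ${}_RR$ is pure-injective. Equivalently, a system of linear equations $\sum_j r_{ij}z_j=c_i$ has a solution in $R$ whenever each of its finite subsystems has one. A left self-injective unital ring is left algebraically compact, and a left algebraically compact ring is left cotorsion. Throughout the paper, $\mathcal P$ stands for any one of the three properties
\[\text{left self-injective},\qquad \text{left algebraically compact},\qquad \text{left cotorsion}.\]

We use the following classical theorems.

\begin{Thm}[Bass~\cite{Bass}; see {\cite[28.3, 28.4]{AF}}]\label{t:bass}
For a unital ring $R$, the following conditions are equivalent, and they define the left perfect rings:
\begin{enumerate}
\item every flat left module is projective;
\item $R$ has the descending chain condition on principal right ideals;
\item $R/J(R)$ is semisimple and $J(R)M\neq M$ for every left module $M\neq 0$.
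\end{enumerate}
Over a left perfect ring, every non-zero right module has a simple submodule.
\end{Thm}

\begin{Thm}[Faith~\cite{Faith}]\label{t:faith}
For a unital ring $R$, the following conditions are equivalent:
\begin{enumerate}
\item $R$ is quasi-Frobenius, that is, Artinian and self-injective on both sides;
\item $R$ is left self-injective and has the ascending chain condition on left annihilators;
\item the free left module of countably infinite rank is injective;
\item every projective left module is injective.
\end{enumerate}
\end{Thm}

\subsection{Strongly graded rings}

A unital ring $R=\bigoplus_{g\in G}R_g$ is \emph{strongly graded} by the group $G$ if $R_gR_h=R_{gh}$ for all $g,h\in G$. Each $R_g$ is then an invertible $R_1$-bimodule, so it is finitely generated on both sides and $R_g\otimes_{R_1}-$ is an equivalence~\cite{Dade}. The \emph{support} of $z\in R$ is the finite set $\supp(z)$ of degrees in which $z$ has a non-zero component. For $B\subseteq G$ we put $R_B=\bigoplus_{g\in B}R_g$.

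Every crossed product is strongly graded. In particular, so is the \emph{skew group ring} $A\rtimes G$ of an action $\alpha$ of $G$ on a unital ring $A$, in which $(ag)(bh)=a\alpha_g(b)gh$.

\begin{Thm}[Park~\cite{Park}]\label{t:park}
If $A\neq 0$ and $A\rtimes G$ is left or right perfect, then $G$ is finite.
\end{Thm}

\subsection{Groupoid algebras with coefficients in a sheaf}

We follow~\cite{GS}. Let $\grp$ be an ample groupoid, with source map $\dom$, range map $\ran$ and unit space $X$. Thus $X$ is locally compact Hausdorff, $\dom$ and $\ran$ are local homeomorphisms, and the compact open bisections form a basis for the topology of $\grp$. We do not assume that $\grp$ is Hausdorff unless we say so. The isotropy group and the orbit of $x\in X$ are denoted by $\grp_x^x$ and $\mathrm{Orb}(x)$.

A \emph{$\grp$-sheaf of rings} $\OO$ is a sheaf of unital rings on $X$ with a continuous action of $\grp$ by ring isomorphisms $\alpha_\gamma\colon\OO_{\dom(\gamma)}\to\OO_{\ran(\gamma)}$. \emph{We always assume that every stalk is non-zero.} Given a compact open bisection $B$ and a section $s$ of $\OO$ over $\ran(B)$, let $s\chi_B$ be the function on $\grp$ that equals $s(\ran(\gamma))$ at $\gamma\in B$ and vanishes elsewhere. We write $\chi_B$ when $s$ is the unit section. The ring $\secring$ is the additive span of these functions, with the product
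\[(fg)(\gamma)=\sum_{\beta\rho=\gamma}f(\beta)\alpha_\beta(g(\rho)).\]
The elements $\chi_U$, with $U\subseteq X$ compact open, are local units. The product $\chi_Uf$ is the restriction of $f$ to $\ran\inv(U)$, and $f\chi_U$ is its restriction to $\dom\inv(U)$. We denote by $A(U)$ the ring of sections of $\OO$ over $U$, viewed as a subring of $\secring$ with identity $\chi_U$.

If $\grp$ is Hausdorff, then $X$ is clopen in $\grp$. In that case restriction to $X$ defines a map $E\colon\secring\to\bigcup_UA(U)$, and $E(afb)=aE(f)b$ whenever $a$ and $b$ are supported on $X$.

\subsection{Frobenius extensions}

The next lemma is standard. We include its proof because we need it for all three properties.

\begin{Lemma}\label{l:transfer}
Let $A$ be a unital subring of a unital ring $R$ and let $E\colon R\to A$ be an $A$-bimodule map that is the identity on $A$. Suppose that there are $u_1,\dots,u_n,v_1,\dots,v_n\in R$ with
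\begin{equation}\label{eq:frobenius}
f=\sum_j u_jE(v_jf)=\sum_jE(fu_j)v_j\qquad\text{for all } f\in R.
\end{equation}
Then $R$ has $\mathcal P$ if and only if $A$ has $\mathcal P$.
\end{Lemma}

\begin{proof}
By~\eqref{eq:frobenius}, $R$ is projective as a left and as a right $A$-module. Hence
\[\Ext^1_A(M,R)\cong\Ext^1_R(R\otimes_AM,R)\]
for every $A$-module $M$, and $R\otimes_AM$ is flat if $M$ is. So ${}_AR$ is injective or cotorsion whenever ${}_RR$ is. The same holds for algebraic compactness, by its description through equations. Since ${}_AA$ is a direct summand of ${}_AR$, the property $\mathcal P$ passes from $R$ to $A$.

For the converse, define $\Phi\colon R\to\Hom_A({}_AR,{}_AA)$ by $\Phi(f)(h)=E(hf)$. This is a homomorphism of left $R$-modules, and it is injective by the first equality in~\eqref{eq:frobenius}. By the second, each $\theta\in\Hom_A(R,A)$ equals $\Phi(\sum_ju_j\theta(v_j))$. Thus $\Phi$ is an isomorphism, and
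\[\Hom_R(-,R)\cong\Hom_A(-,A),\qquad \Ext^1_R(-,R)\cong\Ext^1_A(-,A)\]
on $R$-modules. Restriction to $A$ preserves flat modules and pure exact sequences, so $\mathcal P$ passes from $A$ to $R$.
\end{proof}

\begin{Cor}\label{c:transfer}
\leavevmode
\begin{enumerate}
\item A ring $R$ strongly graded by a finite group has $\mathcal P$ if and only if $R_1$ has $\mathcal P$.
\item If $\grp$ is compact and Hausdorff, then $\secring$ has $\mathcal P$ if and only if $A(X)$ has $\mathcal P$.
\end{enumerate}
\end{Cor}

\begin{proof}
For (1), let $E$ be the projection onto $R_1$. For each $g$, write $1=\sum_iu_{g,i}v_{g,i}$ with $u_{g,i}\in R_g$ and $v_{g,i}\in R_{g\inv}$. These elements, taken over all $g$ and $i$, satisfy~\eqref{eq:frobenius}.

For (2), partition $\grp$ into compact open bisections $B_1,\dots,B_n$ and put $u_j=\chi_{B_j\inv}$ and $v_j=\chi_{B_j}$. Then $u_jE(v_jf)$ is the restriction of $f$ to $B_j\inv$, and $E(fu_j)v_j$ is its restriction to $B_j$. Summing over $j$ gives~\eqref{eq:frobenius}.
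\end{proof}

\section{Rings strongly graded by an infinite group}\label{s:graded}

Here we prove that, in the presence of a strong grading by an infinite group, completeness properties turn into chain conditions. We start by isolating the consequence of the cotorsion property that we use. It comes from the flat modules introduced by Bass in~\cite{Bass}.

\begin{Def}
A unital ring $T$ satisfies \emph{condition} (B) if, for all sequences $(a_n)_{n\geq1}$ and $(x_n)_{n\geq 1}$ in $T$, there are $z_n\in T$ such that
\begin{equation}\label{eq:B}
z_n=x_n+a_nz_{n+1}\qquad\text{for all } n\geq1.
\end{equation}
\end{Def}

Condition (B) clearly passes to homomorphic images.

\begin{Lemma}\label{l:cotorsion.B}
If $R$ is a left cotorsion ring with local units and $e\in R$ is idempotent, then $eRe$ satisfies condition \textup{(B)}.
\end{Lemma}

\begin{proof}
Let $a_n,x_n\in eRe$. Let $P=\bigoplus_{n\geq1}Re$ and let $e_n$ be the generator of the $n$-th summand. The endomorphism $\partial$ of $P$ given by $\partial(e_n)=e_n-a_ne_{n+1}$ is injective. Its cokernel is a direct limit of copies of $Re$, hence flat. Therefore the homomorphism $P\to R$ that sends $e_n$ to $x_n$ has the form $\psi\partial$ for some $\psi\colon P\to R$. The elements $z_n=\psi(e_n)e$ lie in $eRe$ and satisfy~\eqref{eq:B}.
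\end{proof}

The proof of the next lemma is a diagonal argument of the kind used by Chase~\cite{Chase} and Lawrence~\cite{Lawrence}.

\begin{Lemma}\label{l:diagonal}
Let $T$ satisfy condition \textup{(B)} and let $W_1\subseteq W_2\subseteq\cdots$ be additive subgroups with union $T$. Let $a_1,a_2,\ldots\in T$ and put $I_k=a_1\cdots a_kT$. Then there is $m$ such that $I_m\subseteq W_m+I_k$ for all $k$.
\end{Lemma}

\begin{proof}
Suppose not. Then there are integers $m_1<m_2<\cdots$ such that $I_{m_j}$ is not contained in the subgroup $N_j=W_{m_j}+I_{m_{j+1}}$. Put $s_0=0$. We choose $y_j\in I_{m_j}$ recursively so that $s_j=s_{j-1}+y_j$ is not in $N_j$: if $s_{j-1}\notin N_j$ we take $y_j=0$, and otherwise we take any $y_j\in I_{m_j}\setminus N_j$.

Write $y_j=a_1\cdots a_{m_j}x_{m_j+1}$, put $x_n=0$ for the remaining indices, and let $(z_n)$ solve~\eqref{eq:B}. For every $n$,
\[z_1=x_1+a_1x_2+\cdots+a_1\cdots a_{n-1}x_n+a_1\cdots a_nz_{n+1}.\]
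Taking $n=m_{j+1}$, we find that $z_1-s_j\in I_{m_{j+1}}$. Since $s_j\notin N_j$, it follows that $z_1\notin W_{m_j}$. This holds for all $j$, which is impossible.
\end{proof}

We apply the lemma twice: first to the identity component, and then to the whole ring.

\begin{Thm}\label{t:perfect}
Let $R$ be strongly graded by an infinite group $G$. The following are equivalent:
\begin{enumerate}
\item $R$ is left cotorsion;
\item $R$ satisfies condition \textup{(B)};
\item $R$ is left perfect.
\end{enumerate}
\end{Thm}

\begin{proof}
Theorem~\ref{t:bass} shows that (3) implies (1), and Lemma~\ref{l:cotorsion.B} shows that (1) implies (2). Assume (2). For each subgroup $H$ of $G$, the projection $R\to R_H$ is left $R_H$-linear. Applying it to~\eqref{eq:B}, we see that $R_H$ satisfies condition (B). If $H$ is countable, we write it as the union of finite sets $B_1\subseteq B_2\subseteq\cdots$, and we may use Lemma~\ref{l:diagonal} with $T=R_H$ and $W_m=R_{B_m}$.

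We first show that $R_1$ is left perfect. Any descending chain of principal right ideals of $R_1$ has the form $(a_1\cdots a_kR_1)_k$ with $a_n\in R_1$. Let $H$ be a countably infinite subgroup of $G$. By Lemma~\ref{l:diagonal}, there is $m$ with
\[a_1\cdots a_mR_H\subseteq R_{B_m}+a_1\cdots a_kR_H\qquad\text{for all }k.\]
Choose $g\in H\setminus B_m$. Comparing components of degree $g$ gives $a_1\cdots a_mR_g\subseteq a_1\cdots a_kR_g$. Multiplying on the right by $R_{g\inv}$, we get $a_1\cdots a_mR_1\subseteq a_1\cdots a_kR_1$ for all $k$. So the chain is eventually constant, and $R_1$ is left perfect.

Next we reduce to the case in which $R_1$ is semisimple. Put $J=J(R_1)$. If $S$ is a simple $R_1$-module, then $R_{g\inv}\otimes_{R_1}S$ is simple, and so it is annihilated by $J$. For $b\in R_g$, applying the map $c\otimes s\mapsto (bc)s$ shows that $bJR_{g\inv}$ annihilates $S$. Hence $R_gJR_{g\inv}\subseteq J$ for all $g$, and consequently $R_gJ=JR_g$. Thus $N=JR$ is a graded two-sided ideal. The ring $R/N$ is strongly graded, satisfies condition (B), and has the semisimple identity component $R_1/J$.

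Since $R_1$ is left perfect, $NM=JM\neq M$ for every $R$-module $M\neq0$. In particular, $N$ annihilates all simple modules, so $N\subseteq J(R)$. If $R/N$ is left perfect, then $R/J(R)$ is semisimple and $J(R)(M/NM)\neq M/NM$ for every $M\neq 0$, so that $R$ is left perfect by Theorem~\ref{t:bass}. We may therefore assume that $R_1$ is semisimple.

Now let $a_1,a_2,\ldots$ be arbitrary elements of $R$. Let $H$ be a countable subgroup containing their supports, and put $I_k=a_1\cdots a_kR_H$. By Lemma~\ref{l:diagonal}, there is $m$ such that $I_m\subseteq R_{B_m}+I_k$ for all $k$. The right $R_1$-module $R_{B_m}$ is finitely generated, so it has finite length $\ell$. For $k\geq m$, the right $R_1$-module $I_m/I_k$ is contained in $(R_{B_m}+I_k)/I_k$, and hence has length at most $\ell$. It follows that the chain $(I_k)$ is eventually constant, and then so is the chain of right ideals $I_kR=a_1\cdots a_kR$. By Theorem~\ref{t:bass}, $R$ is left perfect.
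\end{proof}

To treat self-injective rings we need a chain condition on annihilators. It is obtained by counting supports, an idea that goes back to the work on group rings~\cite{Farkas,Renault}.

\begin{Lemma}\label{l:supports}
Let $R$ be strongly graded by an infinite group $G$ and let $0\neq z\in R$. Then $zR$ contains elements whose supports are arbitrarily large.
\end{Lemma}

\begin{proof}
For each $g\in G$ we have $zR_g\neq0$, because $z\in zR_gR_{g\inv}$. Given $n$, choose $g_1,\dots,g_n\in G$ such that the sets $\supp(z)g_i$ are pairwise disjoint, and choose $c_i\in R_{g_i}$ with $zc_i\neq0$. The support of $z(c_1+\cdots+c_n)$ has at least $n$ elements.
\end{proof}

\begin{Thm}\label{t:qf}
Let $R$ be strongly graded by an infinite group.
\begin{enumerate}
\item If $R$ is left algebraically compact, then it is semiprimary and has the ascending chain condition on left annihilators.
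\item $R$ is left self-injective if and only if it is quasi-Frobenius.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Suppose that $L_1\subsetneq L_2\subsetneq\cdots$ are left annihilators. Their right annihilators decrease strictly, so there are $y_n\in R$ and $b_n\in L_{n+1}$ with $L_ny_n=0$ and $b_ny_n\neq0$. Note that $b_iy_n=0$ for $i<n$. By Lemma~\ref{l:supports}, applied to $b_ny_n$, we can choose $c_1,c_2,\ldots\in R$ recursively so that $s_n=y_1c_1+\cdots+y_nc_n$ satisfies
\[|\supp(b_ns_n)|>n\,|\supp(b_n)|.\]
The first $k$ equations of the system $b_nz=b_ns_n$, $n\geq 1$, are solved by $z=s_k$. So the whole system has a solution $z\in R$. But then
\[n\,|\supp(b_n)|<|\supp(b_nz)|\leq|\supp(b_n)|\,|\supp(z)|\]
for all $n$, a contradiction.

By Theorem~\ref{t:perfect}, $R$ is left perfect. By what we have just proved, there is $n$ such that $J(R)^n$ and $J(R)^{n+1}$ have the same left annihilator $L$, which is a two-sided ideal. If $L\neq R$, then the right module $R/L$ has a simple submodule, so there is $a\notin L$ with $aJ(R)\subseteq L$. This gives $aJ(R)^{n+1}=0$, and hence $a\in L$. Therefore $L=R$ and $J(R)^n=0$.

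(2) This follows from (1) and Theorem~\ref{t:faith}.
\end{proof}

We can now extend Renault's theorem to arbitrary actions.

\begin{Thm}\label{t:skew}
Let a group $G$ act on a unital ring $A\neq0$. If $A\rtimes G$ satisfies condition \textup{(B)}, then $G$ is finite. Consequently, $A\rtimes G$ has $\mathcal P$ if and only if $G$ is finite and $A$ has $\mathcal P$.
\end{Thm}

\begin{proof}
If $G$ were infinite, then $A\rtimes G$ would be left perfect by Theorem~\ref{t:perfect}, contrary to Theorem~\ref{t:park}. The second statement follows from the first, Lemma~\ref{l:cotorsion.B} and Corollary~\ref{c:transfer}(1).
\end{proof}

\begin{Rmk}
Once a twisting is allowed, the group need not be finite. The field obtained from $\mathbb Q$ by adjoining the square roots of all primes is a twisted group algebra of an infinite elementary abelian $2$-group. So the situation described in Theorems~\ref{t:perfect} and~\ref{t:qf} does occur.
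\end{Rmk}

Theorem~\ref{t:qf} might lead one to expect that every self-injective graded ring is the product of a quasi-Frobenius ring and a ring with finitely many non-zero components. We close the section by showing that this fails. The example is a trivial extension in which the two actions on the bimodule differ by a shift, a device also found in~\cite{DM}.

\begin{Example}\label{ex:not.strong}
Let $k$ be a field and $\Lambda=k[[s,t]]$. Let $Q$ be the injective hull of the residue field of $\Lambda$ and, for $n\geq1$, let $Q_n$ be the injective hull of $\Lambda/(s-t^n)$. By~\cite{Matlis}, we have $\End_\Lambda(Q)=\Lambda$, the rings $C_n=\End_\Lambda(Q_n)$ are commutative, $\Hom_\Lambda(Q_n,Q_m)=0$ for $n\neq m$, and $\bigoplus_nQ_n$ is injective. Put
\[A=\prod_{i\geq0}\Lambda\times\prod_{n\geq1}C_n,\qquad V_0=\prod_{i\geq0}Q,\qquad V=V_0\oplus\bigoplus_{n\geq1}Q_n.\]
We make $V$ an $A$-bimodule as follows. On the left, $((\lambda_i),(c_n))$ acts on each $Q_n$ by $\lambda_0$ and on the $i$-th factor of $V_0$ by $\lambda_{i+1}$. On the right, it acts on $Q_n$ by $c_n$ and on the $i$-th factor of $V_0$ by $\lambda_i$.

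The module ${}_AV$ is a product of injective modules over direct factors of $A$, so it is injective. An endomorphism of ${}_AV$ commutes with the identity elements of these factors. It therefore acts coordinatewise on $V_0$ and preserves $\bigoplus_nQ_n$, and hence each $Q_n$. So it is right multiplication by a unique element of $A$.

Let $R=A\oplus V$ be the trivial extension, in which $V^2=0$, and let $p\colon R\to V$ be the projection. For $a,b\in A$ and $v,w\in V$ we have $p((b+w)(a+v))=bv+wa$. By the previous paragraph, $f\mapsto(h\mapsto p(hf))$ is an isomorphism of ${}_RR$ onto the injective module $\Hom_A({}_AR,{}_AV)$. Thus $R$ is left self-injective.

Grade $R$ by $\mathbb Z$, with $A\oplus V_0$ in degree $0$ and $Q_n$ in degree $n$. Suppose that $R=R'\times R''$ as a graded ring, where $R''$ has finitely many non-zero components. Then $R'$ contains almost all of the ideals $Q_n$, whose sum is direct. So $R'$ is not quasi-Frobenius.
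\end{Example}

\section{Groupoid algebras}\label{s:groupoids}

We now pass from groups to groupoids. Throughout this section $\grp$ is an ample groupoid with unit space $X$, $\OO$ is a $\grp$-sheaf of rings, and $R=\secring$. As in~\cite{CGS}, we study $R$ through the \emph{isotropy skew group rings} $B_x=\OO_x\rtimes\grp_x^x$.

\subsection{Finiteness of the isotropy groups}

In a cotorsion groupoid algebra, elements that live over disjoint parts of the unit space can be glued together.

\begin{Lemma}\label{l:glue}
Suppose that $R$ is left cotorsion. Let $(U_i)_{i\in I}$ be pairwise disjoint compact open subsets of a compact open set $U\subseteq X$, and let $f_i\in\chi_{U_i}R$. Then there is $f\in R$ with $\chi_{U_i}f=f_i$ for all $i$.
\end{Lemma}

\begin{proof}
The quotient of $R\chi_U$ by $N=\bigoplus_iR\chi_{U_i}$ is the direct limit of the projective modules $R\chi_{U\setminus\bigcup_{i\in F}U_i}$, where $F\subseteq I$ is finite. So it is flat, and the homomorphism $N\to R$ that sends $\chi_{U_i}$ to $f_i$ extends to $R\chi_U$. Let $f$ be the image of $\chi_U$.
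\end{proof}

\begin{Prop}\label{p:bound}
Suppose that $R$ is left cotorsion and let $U\subseteq X$ be compact open. Then there is $m$ such that the set $Y_m=\{x\in U\mid |\ran\inv(x)|>m\}$ is finite.
\end{Prop}

\begin{proof}
Otherwise there are distinct points $x_n\in U$ with $|\ran\inv(x_n)|\geq n$. A compact open set containing infinitely many $x_n$ splits into two compact open sets, one containing at least one of them and the other infinitely many. Repeating this, we find an infinite set $I$ of indices and pairwise disjoint compact open sets $U_n\subseteq U$ with $x_n\in U_n$, for $n\in I$.

For $n\in I$, choose distinct arrows $\gamma_1,\dots,\gamma_n$ with range $x_n$, and compact open bisections $B_j\ni\gamma_j$ with $\ran(B_j)\subseteq U_n$. The element $f_n=\sum_j\chi_{B_j}$ lies in $\chi_{U_n}R$ and takes the value $1$ at each $\gamma_j$. By Lemma~\ref{l:glue}, some $f\in R$ is non-zero at $n$ points of $\ran\inv(x_n)$ for every $n\in I$. However, $f$ is a sum of finitely many functions supported on bisections, and each of these is non-zero at no more than one point of any fiber of $\ran$. This is a contradiction.
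\end{proof}

\begin{Thm}\label{t:isotropy}
If $R$ is left cotorsion, then every isotropy group of $\grp$ is finite. If moreover $X$ is compact, then $\sup_{x\in X}|\ran\inv(x)|<\infty$.
\end{Thm}

\begin{proof}
Let $x\in X$. We may assume that $\ran\inv(x)$ is infinite, and then $\ran\inv(y)$ is infinite for all $y\in\mathrm{Orb}(x)$. By Proposition~\ref{p:bound}, the orbit meets each compact open set in finitely many points. So there is a compact open set $U$ with $U\cap\mathrm{Orb}(x)=\{x\}$. Define
\[\pi\colon\chi_UR\chi_U\to B_x,\qquad \pi(f)=\sum_{\gamma\in\grp_x^x}f(\gamma)\gamma.\]
If $\beta\rho\in\grp_x^x$ and $\dom(\beta)\in U$, then $\dom(\beta)=x$, so that $\beta,\rho\in\grp^x_x$. Hence $\pi$ is a homomorphism of unital rings. Given $\gamma\in\grp_x^x$ and $a\in\OO_x$, choose a compact open bisection $B\ni\gamma$ with $\dom(B),\ran(B)\subseteq U$, small enough that there is a section $s$ over $\ran(B)$ with $s(x)=a$. Then $\pi(s\chi_B)=a\gamma$, and so $\pi$ is onto. By Lemma~\ref{l:cotorsion.B}, the ring $B_x$ satisfies condition (B), and $\grp_x^x$ is finite by Theorem~\ref{t:skew}.

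If $X$ is compact, take $U=X$ in Proposition~\ref{p:bound}. The finite set $Y_m$ is then invariant. Its points have finite orbits and finite isotropy groups, so their fibers are finite as well.
\end{proof}

\subsection{Hausdorff groupoids}

For a Hausdorff groupoid, the bound on the fibers can be improved to compactness. Let $X_0$ be the set of points of $X$ that have a compact open neighborhood $U$ with $\ran\inv(U)$ compact. This set is open, and $\ran\inv(U)$ is compact for every compact open $U\subseteq X_0$. It is also invariant, since $\ran\inv(\ran(B))=B\cdot\ran\inv(\dom(B))$ for each bisection $B$.

\begin{Prop}\label{p:proper}
If $\grp$ is Hausdorff and $R$ is left cotorsion, then every point of $X\setminus X_0$ is isolated in $X$ and has an infinite orbit.
\end{Prop}

\begin{proof}
Let $U\subseteq X$ be compact open and take $m$ as in Proposition~\ref{p:bound}. Finitely many distinct arrows lie in pairwise disjoint open bisections, so $Y_m$ is open. Being finite, it consists of isolated points, and $U'=U\setminus Y_m$ is compact open. We claim that $\ran\inv(U')$ is compact.

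Every non-empty open set $V\subseteq U'$ contains a non-empty compact open set $W$ with $\ran\inv(W)$ compact. Indeed, choose $x\in V$ for which $k=|\ran\inv(x)|\leq m$ is as large as possible. There are pairwise disjoint compact open bisections $B_1,\dots,B_k$ with a common range $W$, where $x\in W\subseteq V$. By the maximality of $k$, we have $\ran\inv(W)=B_1\cup\cdots\cup B_k$.

Hence a maximal family $(W_i)$ of pairwise disjoint sets of this kind has dense union in $U'$. Let $f_i\in\chi_{W_i}R$ be the function that equals $1$ on $\ran\inv(W_i)$ and vanishes elsewhere, and let $f$ be given by Lemma~\ref{l:glue}. There is a compact set $K\subseteq\grp$ outside which $f$ vanishes. Then $K$ contains $\bigcup_i\ran\inv(W_i)$, which is dense in $\ran\inv(U')$ because $\ran$ is an open map. Since $\grp$ is Hausdorff, $K$ is closed. So the closed set $\ran\inv(U')$ is contained in $K$, and the claim follows.

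Thus $U\setminus X_0\subseteq Y_m$, and every $x\notin X_0$ is isolated. For such a point $\ran\inv(x)$ must be infinite. As $\grp_x^x$ is finite by Theorem~\ref{t:isotropy}, the orbit of $x$ is infinite.
\end{proof}

\begin{Thm}\label{t:unital}
Let $\grp$ be a Hausdorff ample groupoid with compact unit space $X$. Then $\secring$ has $\mathcal P$ if and only if $\grp$ is compact and $A(X)$ has $\mathcal P$.
\end{Thm}

\begin{proof}
Suppose that $R$ has $\mathcal P$. By Proposition~\ref{p:proper}, the compact set $X\setminus X_0$ is discrete, hence finite. It is also a union of infinite orbits, so it is empty. Therefore $\grp=\ran\inv(X)$ is compact. Both implications now follow from Corollary~\ref{c:transfer}(2).
\end{proof}

\subsection{Self-injectivity of $\secring$}

When $X$ is not compact, infinite orbits of isolated points can occur, and we have to determine what they contribute. The description of $Re$ in the next proof is the case of an isolated point of~\cite[Proposition~3.1]{CGS}.

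\begin{Lemma}\label{l:isolated}
Let $x\in X$ be isolated and put $e=\chi_{\{x\}}$, so that $eRe=B_x$. Then $eR$ is a free left $B_x$-module of rank $|\mathrm{Orb}(x)|$. It is injective if and only if every homomorphism from a submodule of $Re$ to $R$ extends to $Re$.
\end{Lemma}

\begin{proof}
For $y\in\mathrm{Orb}(x)$, choose an arrow $\eta_y\colon x\to y$. It is an isolated point of $\grp$, so we may put $u_y=\chi_{\{\eta_y\}}$ and $v_y=\chi_{\{\eta_y\inv\}}$. Then $v_yu_y=e$, $u_yv_y=\chi_{\{y\}}$, and $v_yu_z=0$ for $y\neq z$. Every $f\in Re$ is the finite sum $\sum_yu_y(v_yf)$. It follows that the $u_y$ form a basis of the right $B_x$-module $Re$, and that each submodule $N\subseteq Re$ equals $RL$ for the left ideal $L=eN$ of $B_x$. In the same way, the $v_y$ form a basis of the left $B_x$-module $eR$.

For any left ideal $L$ of $B_x$, we have $RL=\bigoplus_yu_yL\cong Re\otimes_{B_x}L$. Hence restriction to $L$ is a bijection $\Hom_R(RL,R)\to\Hom_{B_x}(L,eR)$. A homomorphism on $RL$ is right multiplication by an element of $eR$ exactly when its restriction to $L$ is. The last statement now follows from Baer's criterion over $B_x$.
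\end{proof}

\begin{Thm}\label{t:classification}
Let $\grp$ be a Hausdorff ample groupoid with unit space $X$ and let $\OO$ be a $\grp$-sheaf of rings. Then $\secring$ is left self-injective if and only if the following conditions hold:
\begin{enumerate}
\item $A(U)$ is left self-injective for every compact open set $U\subseteq X$;
\item for every $x\in X$, either $x$ has a compact open neighborhood $U$ with $\ran\inv(U)$ compact, or $x$ is isolated, $\grp^x_x$ is finite and $\OO_x$ is quasi-Frobenius.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose that $R$ is left self-injective. To prove (1), let $L$ be a left ideal of $A(U)$ and let $\varphi\colon L\to A(U)$ be a homomorphism. We claim that
\[\sum_if_ia_i\longmapsto\sum_if_i\varphi(a_i)\qquad(f_i\in R,\ a_i\in L)\]
is a well-defined homomorphism from $RL\subseteq R\chi_U$ to $R$. Assume that $\sum_if_ia_i=0$, and let $\gamma$ be an arrow whose source $x$ lies in $U$. Choose $s_i\in A(U)$ with $s_i(x)=\alpha_{\gamma\inv}(f_i(\gamma))$. Then
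\[(f_ia)(\gamma)=\alpha_\gamma\bigl((s_ia)(x)\bigr)\qquad\text{for all } a\in A(U).\]
So the section $\sum_is_ia_i$ vanishes at $x$, and hence on a compact open neighborhood $V\subseteq U$ of $x$. Applying $\varphi$ to $\sum_i\chi_Vs_ia_i=0$, we see that $\sum_is_i\varphi(a_i)$ vanishes at $x$. Thus $\sum_if_i\varphi(a_i)$ vanishes at $\gamma$, which proves the claim. By self-injectivity, there is $f\in\chi_UR$ with $\varphi(a)=af$ for all $a\in L$. Then $\varphi(a)=aE(f)$ with $E(f)\in A(U)$, and (1) follows.

To prove (2), let $x\notin X_0$. By Theorem~\ref{t:isotropy} and Proposition~\ref{p:proper}, the point $x$ is isolated, $\grp_x^x$ is finite and $\mathrm{Orb}(x)$ is infinite. By Lemma~\ref{l:isolated}, a free $B_x$-module of infinite rank is injective, so $B_x$ is quasi-Frobenius by Theorem~\ref{t:faith}. Each left ideal $L$ of $\OO_x$ equals $B_xL\cap\OO_x$, so $\OO_x$ is left Noetherian. Since $\OO_x=A(\{x\})$ is left self-injective by (1), it is quasi-Frobenius.

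Conversely, assume (1) and (2). Then $X\setminus X_0$ is clopen and discrete. Hence the modules $R\chi_U$ form a family of generators, where $U$ is either a compact open subset of $X_0$ or a singleton in $X\setminus X_0$. We verify Baer's criterion for this family.

If $U=\{x\}$ with $x\notin X_0$, then $B_x$ is Artinian, and it is left self-injective by Corollary~\ref{c:transfer}(1). So it is quasi-Frobenius, its free modules are injective, and Lemma~\ref{l:isolated} applies.

If $U\subseteq X_0$, then $V=\dom(\ran\inv(U))$ is a compact open invariant subset of $X_0$ that contains $U$. The idempotent $\chi_V$ is central, and $R\chi_V$ is the algebra of the compact groupoid $\ran\inv(V)$. By (1) and Corollary~\ref{c:transfer}(2), the ring $R\chi_V$ is left self-injective. Any homomorphism from a submodule of $R\chi_U$ to $R$ takes its values in $\chi_VR=R\chi_V$, and therefore extends to $R\chi_U$.
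\end{proof}

\section{Applications to partial actions and inverse semigroup actions}\label{s:applications}

The results of the previous section apply to rings that are not presented by means of a groupoid. Let $A\neq0$ be a unital ring and let $X$ be its Pierce spectrum, that is, the Stone space of the Boolean algebra of central idempotents of $A$. By~\cite{Pierce}, $A$ is the ring of global sections of a sheaf $\OO_A$ on $X$ with non-zero stalks. The stalk at $x$ is the quotient of $A$ by the ideal generated by the central idempotents that vanish at $x$.

A partial action $(\{D_g\}_{g\in G},\{\alpha_g\}_{g\in G})$ of a group $G$ on $A$ is \emph{unital} if each ideal $D_g$ is generated by a central idempotent $1_g$. Its partial skew group ring is $A\rtimes G=\bigoplus_gD_g\delta_g$, with the product $(a\delta_g)(b\delta_h)=a\alpha_g(1_{g\inv}b)\delta_{gh}$. The next theorem should be compared with the criterion for the Artinian property in~\cite{NOP}.

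\begin{Thm}\label{t:partial}
The partial skew group ring $A\rtimes G$ of a unital partial action has $\mathcal P$ if and only if $A$ has $\mathcal P$ and $D_g=0$ for all but finitely many $g\in G$.
\end{Thm}

\begin{proof}
Let $X_g\subseteq X$ be the clopen set that corresponds to $1_g$, so that $D_g$ is the ring of sections of $\OO_A$ over $X_g$. The isomorphism $\alpha_g$ matches the central idempotents below $1_{g\inv}$ with those below $1_g$. It therefore induces a homeomorphism $\theta_g\colon X_{g\inv}\to X_g$, together with an isomorphism between the restrictions of $\OO_A$ to these sets. In this way $\OO_A$ becomes a sheaf of rings over the transformation groupoid
\[\grp=\{(g,x)\in G\times X\mid x\in X_g\},\qquad \ran(g,x)=x,\quad\dom(g,x)=\theta_{g\inv}(x).\]
This groupoid is Hausdorff and is the disjoint union of the compact open bisections $\{g\}\times X_g$. The map $a\delta_g\mapsto a\chi_{\{g\}\times X_g}$ is a ring isomorphism from $A\rtimes G$ onto $\Gamma_c(\grp,\OO_A)$. Finally, $\grp$ is compact exactly when almost all $X_g$ are empty. The result follows from Theorem~\ref{t:unital}.
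\end{proof}

An action of an inverse semigroup $S$ on $A$, by isomorphisms $D_{s^*}\to D_s$ between ideals, is \emph{spectral} if the ideals $D_e$, with $e$ idempotent, are unital and their sum is $A$. Such an action induces an action of $S$ on $X$ with clopen domains. By~\cite[Theorem~9.5]{GS}, the skew inverse semigroup ring $A\rtimes S$ is isomorphic to $\Gamma_c(S\ltimes X,\OO_A)$, where $S\ltimes X$ is the groupoid of germs.

\begin{Thm}\label{t:inverse}
Let $S$ have a spectral action on a unital ring $A\neq 0$ with Pierce spectrum $X$.
\begin{enumerate}
\item If $A\rtimes S$ has $\mathcal P$, then there is $m$ such that the elements of $S$ have at most $m$ distinct germs at each point of $X$.
\item If $S\ltimes X$ is Hausdorff, then $A\rtimes S$ has $\mathcal P$ if and only if $A$ has $\mathcal P$ and there is a finite set $F\subseteq S$ such that every germ is the germ of an element of $F$.
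\end{enumerate}
\end{Thm}

\begin{proof}
Statement (1) follows from Theorem~\ref{t:isotropy}, since inversion exchanges the fibers of $\dom$ and $\ran$. The germs of a fixed $s\in S$ form a compact open bisection, and these bisections cover $S\ltimes X$. So a finite set $F$ as in (2) exists exactly when $S\ltimes X$ is compact, and (2) follows from Theorem~\ref{t:unital}.
\end{proof}

\end{document}
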